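# Scattering without symmetry, with an exponential bound, for the defocusing $\dot H^{1/2}$-critical wave–Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Zhang and Zheng proved that radial solutions of $\partial_t^2u-\Delta u\pm(|x|^{-3}*u^2)u=0$ in dimensions $d\ge4$ scatter if they stay bounded in $\dot H^{1/2}\times\dot H^{-1/2}$. For the defocusing equation we remove the radial assumption in every dimension $d\ge4$. We also make the result quantitative: if the critical norm is at most $A\geq 2$, then the scattering norm is at most $\exp(A^{C})$. The proof does not use concentration compactness. Its main tool is a Morawetz inequality whose weight is adapted to the solution by optimal transport.

## 1. Introduction

Let $d\ge4$, $V(x)=|x|^{-3}$ and $\Box=\partial_t^2-\Delta$. We study real solutions of
$$\Box u+F(u)=0,\qquad F(u)=(V*u^2)u,\qquad x\in\mathbb R^d. \tag{1.1}$$
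The scale-invariant space for $\vec u=(u,u_t)$ is $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}$. As in [1], a *solution* on an interval $I$ satisfies Duhamel's formula, has $\vec u\in C(I;\mathcal H)$, and lies in $L_{t,x}^{2(d+1)/(d-1)}$ on compact subintervals.

**Known results.** Miao, Zhang and Zheng [1] proved, for both signs of the nonlinearity, that a *radial* maximal solution bounded in $\mathcal H$ is global and scatters. To my knowledge this is the best previous large-data result for (1.1) in $\mathcal H$. Its proof follows Dodson and Lawrie [2], relies on radial Sobolev embeddings, and gives no explicit spacetime bound.

Non-radial results are known for neighbouring problems. These include the energy-critical potential $|x|^{-4}$ [3] and the mass-critical Schrödinger–Hartree equation [4], where a conservation law controls the critical norm. For the defocusing equation $\Box u+|u|^{p-1}u=0$ in $\mathbb R^3$, Dodson, Lawrie, Mendelson and Murphy [5] proved non-radial conditional scattering when $3<p<5$. That range excludes the $\dot H^{1/2}$-critical power. Their proof also uses the sharp Huygens principle and finite speed of propagation, and the latter is not available for the nonlocal equation (1.1).

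**Theorem 1.** *For every $d\ge4$ there is $C=C(d)$ with the following property. Let $u$ be any solution of (1.1) on an interval $I$, and suppose that $\sup_{t\in I}\|\vec u(t)\|_{\mathcal H}\le A$, where $A\ge2$. Then*
$$\|u\|_{L_{t,x}^{2(d+1)/(d-1)}(I\times\mathbb R^d)}\le\exp(A^{C}).$$
*If $I$ is the maximal lifespan, then $I=\mathbb R$, and there are free waves $v^\pm$ with $\|\vec u(t)-\vec v^{\pm}(t)\|_{\mathcal H}\to0$ as $t\to\pm\infty$.*

The absence of symmetry is new, and the explicit bound is new even for radial solutions. As in [1, 2, 5], the bound in $\mathcal H$ is a hypothesis. The defocusing sign is essential to the proof, and I make no claim about the non-radial focusing problem.

**Method.** We count the times at which $u$ concentrates at a given scale.

1. A Morawetz inequality transverse to a line bounds the integral of the low-frequency potential along light rays. That potential is therefore a perturbation for high-frequency waves (Sections 5 and 6). As a result, $Z$ concentrations at scale one, counted with suitable weights, affect only frequencies up to about $Z^{1/200}$.
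2. If the frequencies above $\lambda$ are controlled, then there are at most $\lambda^{100}$ concentrations at scale one (Section 7).
3. Together these give $Z\le A^{O(1)}Z^{1/2}$. Almost conservation of a truncated energy then limits the number of scales that can occur (Section 8).

Several ideas come from elsewhere. Long-time Strichartz estimates are due to Dodson [6], and frequency-truncated Morawetz estimates appear in [7]. A Morawetz estimate adapted to a direction is used in [5]. Lemma 2 is a variant of the improved Strichartz estimates of Klainerman and Tataru [8]. Counting intervals of concentration goes back to Bourgain [9] and Tao [10]. Testing a positive tensor against a Brenier potential is Serre's idea [11]. The stress tensor here contains a term of indefinite sign, so his inequality does not apply directly.

## 2. Preliminaries

Fix $u$ and $A$ as in Theorem 1. From now on, $I$ and $J$ denote compact subintervals of the interval in that theorem. Implicit constants depend only on $d$, and $A^{O(1)}$ denotes a quantity at most $A^{C(d)}$.

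Frequencies $\lambda,\mu,\nu,\rho,\kappa$ lie in $2^{\mathbb Z}$. The multiplier $P_{\le\lambda}$ has symbol $\varphi(\xi/\lambda)$, where $0\le\varphi\le1$ is smooth and radial, equals $1$ on $|\xi|\le1$, and vanishes on $|\xi|\ge2$. Put
$$P_\lambda=P_{\le\lambda}-P_{\le\lambda/2},\qquad \tilde P_\lambda=\sum_{\lambda/4\le\nu\le4\lambda}P_\nu,\qquad u_\lambda=P_\lambda u,$$
and define $u_{\le\lambda}$ and $u_{>\lambda}$ similarly.

### Local theory

Let $r_*=4d/(2d-3)$ and $X=L^4_tL^{r_*}_x$. The Hardy–Littlewood–Sobolev and Sobolev inequalities give
$$\iint V(x-y)|g_1g_2|(x)\,|g_3g_4|(y)\lesssim\prod_i\|g_i\|_{L^{r_*}},\qquad \|g\|_{L^{r_*}}^2\lesssim\|g\|_{\dot H^{1/2}}\|\nabla g\|_{2}. \tag{2.1}$$
In particular $\|F(u)\|_{X'}\lesssim\|u\|_X^3$. The Strichartz estimates [12] state that
$$\|\vec v\|_{L^\infty_t\mathcal H}+\||\nabla|^sv\|_{L^m_tL^n_x}\lesssim\|\vec v(t_0)\|_{\mathcal H}+\|\Box v\|_{X'} \tag{2.2}$$
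whenever $2<m,n<\infty$, $\frac2m\le(d-1)(\frac12-\frac1n)$ and $\frac1m+\frac dn=\frac{d-1}2+s$. The pair $(4,r_*)$ satisfies the middle inequality strictly, because $d\ge4$.

Every solution lies locally in $X$, by interpolation between $L^\infty_tL^{2d/(d-1)}_x$ and $L^{2(d+1)/(d-1)}_{t,x}$. Contraction in $X$ gives local existence and uniqueness. If the $X$ norm is finite up to an end of the lifespan, then the Duhamel integral converges in $\mathcal H$ there. This yields continuation at a finite end and scattering at an infinite one. By (2.2), Theorem 1 therefore reduces to
$$\|u\|_{X(J)}\le\exp(A^{O(1)})\quad\text{for every compact }J. \tag{2.3}$$

### Norms on cubes

Let $Q$ range over the standard grid of cubes of side $1/\rho$. Define
$$\|g\|_{m,\rho}=\big\|\,\|g\|_{L^2(Q)}\big\|_{\ell^m_Q},\qquad [g]_{m,\rho}=\big\|\,\|g\|_{L^\infty(Q)}\big\|_{\ell^m_Q}.$$
Translations are uniformly bounded in these norms, and hence so are Littlewood–Paley projections. We fix
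$$p=7,\quad q=\tfrac{14}5,\qquad\text{so that}\qquad \tfrac1p+\tfrac1q=\tfrac12,\quad \tfrac1{p'}=\tfrac1p+\tfrac2q=\tfrac12+\tfrac1q .$$

If $|k(x)|\lesssim\rho^3\langle\rho x\rangle^{-2d}$, the Young and Hölder inequalities for sequences give
$$[k*(gh)]_{m,\rho}\lesssim\rho^3\|g\|_{m_1,\rho}\|h\|_{m_2,\rho},\qquad \tfrac1m=\tfrac1{m_1}+\tfrac1{m_2}\le1. \tag{2.4}$$
This applies to $V_\rho=P_\rho V$ and to $\rho^{-1}\nabla V_\rho$.

For $m\ge2$ we have $\|g\|_{m,\rho}\le\|g\|_2$ and $\|g\|_{m,\rho}\le\rho^{d/m-d/2}\|g\|_{L^m}$. Since $2d/(d-1)\le8/3<q$, Sobolev embedding and interpolation give
$$\rho^{1/2}\|g\|_{q,\rho}\lesssim\|g\|_{\dot H^{1/2}},\qquad \|g\|_{q,1}\lesssim\|g\|_{\dot H^{1/2}}^{20/21}\|g\|_{\infty,1}^{1/21}. \tag{2.5}$$
If $\hat g$ is supported in $|\xi|\lesssim\lambda$ and $\rho\gtrsim\lambda$, then
$$\rho^{1/2}\|g\|_{q,\rho}\lesssim(\lambda/\rho)^{1/14}\|g\|_{\dot H^{1/2}},\qquad \rho\|g\|_{p,\rho}\lesssim(\lambda/\rho)^{3/7}\lambda\|g\|_{p,\lambda}. \tag{2.6}$$
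These follow from $d\ge4$ and the Bernstein inequalities $\|g\|_{L^q}\lesssim\lambda^{d/7-1/2}\|g\|_{\dot H^{1/2}}$ and $\|g\|_{L^p}\lesssim\lambda^{5d/14}\|g\|_{p,\lambda}$.

Our spacetime norms are
$$\|g\|_{Y_\rho}=\rho\,\big\|\|g(t)\|_{p,\rho}\big\|_{L^2_t},\qquad \|G\|_{Y^*_\rho}=\rho^{-1}\big\|\|G(t)\|_{p',\rho}\big\|_{L^2_t},$$
$$\|g\|_Y^2=\sum_\rho\|g\|_{Y_\rho}^2,\qquad \|G\|_{Y^*}^2=\inf_{G=\sum G^\rho}\sum_\rho\|G^\rho\|_{Y_\rho^*}^2 .$$

### Quantities attached to the solution

Set
$$c_\nu(t)=\|P_\nu\vec u(t)\|_{\mathcal H},\qquad a_\rho(t)=\rho^{1/2}\|u(t)\|_{q,\rho},\qquad \alpha_\lambda(t)=\sup_\rho\min(1,\rho/\lambda)^{1/4}a_\rho(t),$$
and $\alpha_\lambda(I)=\sup_{t\in I}\alpha_\lambda(t)$. The number $a_\rho$ measures concentration at length $1/\rho$. We have $\sum_\nu c_\nu^2\lesssim A^2$ and $a_\rho,\alpha_\lambda\lesssim A$. Each $a_\rho$ is continuous. By (2.5), (2.6) and compactness of $u(I)$ in $\dot H^{1/2}$, we have $a_\rho\to0$ uniformly on $I$ as $\rho\to\infty$.

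Finally, set
$$y_\nu(t)^2=\sum_\rho\rho^2\big(\|u_\nu\|_{p,\rho}^2+\nu^{-2}\|\partial_tu_\nu\|_{p,\rho}^2\big),\qquad S_\nu(I)=\|y_\nu\|_{L^2(I)},\qquad \Sigma(\lambda,I)=\sum_{\nu\ge\lambda}S_\nu(I)^2 .$$
The quantity $\Sigma(\lambda,I)$ is additive in $I$. A dyadic rescaling of $u$ only shifts the frequency indices of $c,a,\alpha,S,\Sigma$.

## 3. Estimates for free waves

Let $\mathsf E(t)=e^{\pm it|\nabla|}m(|\nabla|/\lambda)$, with $m\in C_c^\infty(0,\infty)$ fixed. Let
$$\mathcal DG(t)=\lambda^{-1}\int\mathsf E(t-s)G(s)\,ds,$$
where the integral is taken either over $s<t$ or over $s>t$. Write $\beta(\rho,\rho')=\min(\rho/\rho',\rho'/\rho)$.

**Lemma 2.** *We have*
$$\|\mathcal DG\|_{Y_\rho}\lesssim\beta(\rho,\rho')^{1/16}\|G\|_{Y_{\rho'}^*},\qquad \|\mathcal DG\|_Y\lesssim\|G\|_{Y^*},\qquad \|\mathsf E(t)g\|_Y\lesssim\lambda^{1/2}\|g\|_2 .$$

*Proof.* By stationary phase, the kernel of $\mathsf E(t)$ is
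$$O\big(\lambda^d(\lambda|t|)^{-(d-1)/2}\langle\lambda(|x|-|t|)\rangle^{-2}\big).$$
A sphere meets a cube of side $r$ in area $O(r^{d-1})$. For cubes $Q,Q'$ of sides $1/\rho$ and $1/\rho'$, Schur's test therefore gives
$$\|1_Q\mathsf E(t)1_{Q'}\|_{L^2\to L^2}\lesssim(\rho\rho'|t|/\lambda)^{-(d-1)/2}.$$
Interpolate with the $L^2$ bound. Since $\frac{d-1}2(1-\frac2p)\ge\frac{15}{14}$, we obtain
$$\|\mathsf E(t)g\|_{p,\rho}\lesssim\langle\rho\rho't/\lambda\rangle^{-15/14}\|g\|_{p',\rho'}. \tag{3.1}$$
Young's inequality and $TT^*$ now give $\|\mathsf E(t)g\|_{Y_\rho}\lesssim\lambda^{1/2}\|g\|_2$.

For $h\ge1$ put $\tau=h\lambda/(\rho\rho')$. Split $\mathcal D=\mathcal D_{\rm near}+\mathcal D_{\rm far}$ according to whether $|t-s|\le\tau$. By (3.1),
$$\|\mathcal D_{\rm far}\|_{Y^*_{\rho'}\to Y_\rho}\lesssim h^{-1/14}. \tag{3.2}$$
For the near part, cut $G$ into pieces supported on time intervals of length $\tau$. Their images have bounded overlap in time. Minkowski's inequality and Cauchy–Schwarz on each piece give
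$$\|\mathcal D_{\rm near}G\|_{Y_\rho}\lesssim\lambda^{-1}\cdot\lambda^{1/2}\cdot\tau^{1/2}\|G\|_{L^2_{t,x}}\le(h\rho'/\rho)^{1/2}\|G\|_{Y^*_{\rho'}}. \tag{3.3}$$
If $\rho\ge\rho'$, the choice $h=(\rho/\rho')^{7/8}$ proves the first estimate. The case $\rho<\rho'$ follows by duality. Schur's test in $(\rho,\rho')$ gives the second estimate, and $TT^*$ gives the third. ∎

Combine the third estimate with (2.2) and the Christ–Kiselev lemma [13], which applies because $4/3<2$. This gives $S_\nu(I)\lesssim c_\nu(t_0)+\|P_\nu F(u)\|_{X'(I)}$. Both exponents of $X'$ lie in $(1,2]$, so the Littlewood–Paley inequality yields
$$\sum_\nu S_\nu(I)^2\lesssim A^2+\|u\|_{X(I)}^6<\infty. \tag{3.4}$$

## 4. Estimates for the nonlinearity

Write $W_\rho=V_\rho*u^2$. If $U$ is a low-frequency truncation of $u$, write $W^U_\rho=V_\rho*U^2$. We first record two bounds. The first is
$$[W_\rho]_{2,\rho}+[W^U_\rho]_{2,\rho}\lesssim\rho^{3/2}\sum_{\nu\ge\rho/4}\min\big(a_\rho,A(\rho/\nu)^{1/2}\big)\,y_\nu. \tag{4.1}$$
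Indeed, $W_\rho=\sum_{\nu\ge\rho/4}V_\rho*(u_\nu g_\nu)$ with $g_\nu=u_{\le\nu}+u_{\le\nu/2}$. For $\nu\ge16\rho$ we may replace $g_\nu$ by $P_{>\nu/8}g_\nu$. Then $\|g_\nu\|_{q,\rho}\lesssim\min(\rho^{-1/2}a_\rho,A\nu^{-1/2})$ for all $\nu\geq\rho/4$, and (2.4) applies. The proof for $W_\rho^U$ is the same.

Second, let $P$ be $P_\lambda$ or $P_{\le\lambda}$, and let $\rho\le\lambda/32$. Then $[P,W_\rho]u=[P,W_\rho]\tilde P_\lambda u$, and this function has frequencies at least $\lambda/4$. Write the commutator using the kernel of $P$ and apply the mean value theorem. Since $[\nabla W_\rho]_{q/2,\rho}\lesssim\rho^3a_\rho^2$ by (2.4), we obtain
$$\rho^{-1}\|[P,W_\rho]u\|_{p',\rho}\lesssim\frac\rho\lambda\,a_\rho^2\sum_{\lambda/4\le\nu\le4\lambda}y_\nu. \tag{4.2}$$

**Lemma 3.** *Let $K\ge128$ be dyadic, $U=u_{\le\lambda/K}$, and $G_\lambda=\Box u_\lambda+(V*U^2)u_\lambda$. Then*
$$\|G_\lambda\|_{Y^*(I)}\lesssim AK^{1/2}\alpha_\lambda(I)\sum_{\nu\ge\lambda/64}(\lambda/\nu)^{3/7}S_\nu(I).$$

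*Proof.* Since $W^U_\rho=0$ for $\rho>4\lambda/K$,
$$-G_\lambda=\sum_{\rho\le\lambda/32}\big([P_\lambda,W_\rho]u+(W_\rho-W^U_\rho)u_\lambda\big)+\sum_{\rho\ge\lambda/16}P_\lambda(W_\rho u).$$
We have $\|u-U\|_2\lesssim A(K/\lambda)^{1/2}$, so (2.4) gives
$$[W_\rho-W_\rho^U]_{q/2,\rho}\lesssim\rho^2A(K\rho/\lambda)^{1/2}a_\rho.$$
Together with (4.2), this bounds the $\rho$-th term of the first sum in $Y_\rho^*$ by
$$CAK^{1/2}(\rho/\lambda)^{1/4}\alpha_\lambda(I)\sum_{\lambda/4\le\nu\le4\lambda}S_\nu.$$
For the second sum, use the dual of the second estimate in (2.6), and then (4.1):
$$\|P_\lambda(W_\rho u)\|_{Y^*_\lambda}\lesssim(\lambda/\rho)^{3/7}\|W_\rho u\|_{Y_\rho^*}\lesssim(\lambda/\rho)^{3/7}A\,\alpha_\lambda(I)\sum_{\nu\ge\rho/4}(\rho/\nu)^{1/2}S_\nu.$$
Summing over $\rho$ proves the lemma. ∎

The errors in the truncated conservation laws will be controlled by
$$e_\lambda(t)=A^{3/2}\alpha_\lambda^{1/2}\sum_{\nu\ge2^{-10}\lambda}\Big(\frac\lambda\nu\Big)^{1/14}y_\nu^2+A\sum_{\rho\le\lambda}\Big(\frac\rho\lambda\Big)^{1/2}a_\rho\sum_{\nu\ge\lambda/2}\rho^2\|u_\nu\|_{p,\rho}^2. \tag{4.3}$$
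Directly from the definitions,
$$\int_Ie_\lambda\,dt\lesssim A^{3/2}\alpha_\lambda(I)^{1/2}\,\Sigma(2^{-10}\lambda,I). \tag{4.4}$$

For a vector field $f$, let $\Gamma_f=f\cdot\nabla+\frac12\operatorname{div}f$. This operator is antisymmetric.

**Lemma 4.** *Let $U=u_{\le\lambda}$ and $G=\Box U+F(U)$. Let $\Psi=U_t$, or let $\Psi=\Gamma_fU\in L^2$, where $|f|\le1$ and $\hat f$ is supported in $|\xi|\le2^{-10}\lambda$. Then at each time $|\langle G,\Psi\rangle|\lesssim\lambda e_\lambda$.*

*Proof.* Note that $|\operatorname{div}f|\lesssim\lambda$ and that $\Psi$ has frequencies at most $3\lambda$. For $\rho\ge\lambda/16$ and any $\rho'$, (2.6) and the support condition on $\hat f$ give
$$\|\Psi\|_{q,\rho}\lesssim A\lambda\rho^{-1/2}(\lambda/\rho)^{1/14},\qquad \rho'\|P_{>\rho/16}\Psi\|_{p,\rho'}\lesssim\lambda\sum_{\rho/64\le\nu\le2\lambda}y_\nu. \tag{4.5}$$
Decompose
$$-G=\sum_{\rho\le\lambda/32}[P_{\le\lambda},W_\rho]u+\sum_{\rho\le\lambda/32}(W_\rho-W_\rho^U)U+\sum_{\rho\ge\lambda/16}\big(P_{\le\lambda}(W_\rho u)-W^U_\rho U\big).$$

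*First sum.* We may replace $\Psi$ by $P_{>\lambda/16}\Psi$. By (4.2) and (4.5), the contribution is $\lesssim\lambda\alpha_\lambda^2\sum_{\lambda/64\le\nu\le4\lambda}y_\nu^2$.

*Second sum.* In $W_\rho-W^U_\rho=V_\rho*(u_{>\lambda}(u+U))$, only comparable frequencies interact. Thus (2.4) gives
$$[W_\rho-W^U_\rho]_{p/2,\rho}+\rho^{-1}[\nabla(W_\rho-W^U_\rho)]_{p/2,\rho}\lesssim\rho^3\sum_{\nu\ge\lambda/2}\|u_\nu\|_{p,\rho}^2.$$
If $\Psi=U_t$, use $\|U\|_{q,\rho}\|U_t\|_{q,\rho}\lesssim Aa_\rho(\lambda/\rho)^{1/2}$. If $\Psi=\Gamma_fU$, then $U\Psi=\frac12\operatorname{div}(fU^2)$; integrate by parts and use $\rho\|U\|_{q,\rho}^2\lesssim Aa_\rho$. In both cases the contribution is bounded by $C\lambda$ times the second term of (4.3).

*Third sum.* Put $\Psi'=P_{\le\lambda}\Psi$. By Fourier supports,
$$\int W_\rho u\Psi'=\sum_{\rho/8\le\nu\le64\rho}\int W_\rho u_\nu\Psi'+\int W_\rho\,u_{\le\rho/16}\,P_{>\rho/16}\Psi'.$$
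Apply $|\int W_\rho gh|\le[W_\rho]_{2,\rho}\|g\|_{p,\rho}\|h\|_{q,\rho}$, followed by (4.1) and (4.5). The result is
$$\Big|\int W_\rho u\Psi'\Big|\lesssim\lambda A^{3/2}\alpha_\lambda^{1/2}\Big(\frac\lambda\rho\Big)^{1/14}\Big(\sum_{\nu\ge\rho/4}(\rho/\nu)^{1/4}y_\nu\Big)\Big(\sum_{\rho/64\le\nu\le64\rho}y_\nu\Big).$$
The same bound holds for $\int W^U_\rho U\Psi$. Apply Schur's test to the sequence $(\lambda/\nu)^{1/28}y_\nu$. This bounds the sum over $\rho$ by $C\lambda$ times the first term of (4.3). ∎

## 5. The momentum inequality

Let $U=u_{\le\lambda}$. At each time define a matrix-valued measure $\mathbb T$ by
$$\int\psi\,d\mathbb T=\int\psi\,\nabla U\otimes\nabla U+\frac34\iint\frac{(x-y)\otimes(x-y)}{|x-y|^5}U^2(x)U^2(y)\int_0^1\psi(y+s(x-y))\,ds\,dx\,dy .$$
The defocusing sign makes the second term positive semidefinite, so $\mathbb T\ge\nabla U\otimes\nabla U\ge0$. By (2.1),
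$$\|U_t\|_2^2+\|\nabla U\|_2^2\lesssim A^2\lambda,\qquad \int\operatorname{tr}d\mathbb T\lesssim A^4\lambda. \tag{5.1}$$

Given a line $\ell$, let $x'$ be the orthogonal displacement of $x$ from $\ell$. Since $d-1\ge3$, we have the Hardy inequalities
$$\int\frac{g^2}{|x'|}\lesssim\|g\|_{\dot H^{1/2}}^2,\qquad \int\frac{g^2}{|x'|^2}\lesssim\|\nabla_{x'}g\|_2^2. \tag{5.2}$$

Call a smooth field $f(t,x)$ *admissible* if $|f|\le1$ and, for some line, its first derivatives are $O(\langle x'\rangle^{-1/2})$ and its higher derivatives are $O(\langle x'\rangle^{-1})$, locally uniformly in $t$. The constants here may depend on $f$. This decay serves only, through (5.2), to justify integration by parts. For admissible $f$,
$$\langle-\Delta U+F(U),\Gamma_fU\rangle=\int\nabla f:d\mathbb T-\frac14\int(\Delta\operatorname{div}f)\,U^2. \tag{5.3}$$
For the nonlinear term, integrate by parts and symmetrize in $(x,y)$ to obtain
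$$\frac34\iint(f(x)-f(y))\cdot\frac{x-y}{|x-y|^{5}}\,U^2(x)U^2(y).$$
This computation is first done with $(\varepsilon^2+|x|^2)^{-3/2}$ in place of $V$, and then $\varepsilon\to0$ by dominated convergence.

Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$ and $\hat\phi$ supported in $|\xi|\le2^{-10}$. Put $\phi_\lambda=\lambda^d\phi(\lambda\,\cdot)$. A bar denotes spatial convolution with $\phi_\lambda$.

Let $\mathcal M_f=-\langle U_t,\Gamma_{\bar f}U\rangle$. Differentiate in time, and use $\langle U_t,\Gamma_{\bar f}U_t\rangle=0$, (5.3) and Lemma 4. Then move the convolution from $f$ onto the densities. This gives
$$\begin{aligned}\int_I\!\int\Big(\nabla f:\overline{\mathbb T}-\tfrac14(\Delta\operatorname{div}f)\overline{U^2}-f_t\cdot\overline{U_t\nabla U}-\tfrac12(\operatorname{div}f_t)\overline{UU_t}\Big)\\ \lesssim\max_{\partial I}|\mathcal M_f|+\lambda\int_Ie_\lambda .\end{aligned} \tag{5.4}$$

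A direct computation in the $d-1$ variables $x'$ gives
$$-\Delta^2\langle x'\rangle=\frac{(d-2)(d-4)}{\langle x'\rangle^3}+\frac{6(d-4)}{\langle x'\rangle^5}+\frac{15}{\langle x'\rangle^7}\ge\frac{15}{\langle x'\rangle^7}. \tag{5.5}$$

**Lemma 5.** *If $\int_Ie_\lambda\le1$, then for every line $\ell$ and every $r\ge1/\lambda$,*
$$\int_I\int_{\operatorname{dist}(x,\ell)\le r}u_{\le\lambda}^2\,dx\,dt\lesssim A^2\lambda r^3.$$

*Proof.* Take $f=\nabla(r^2+|x'|^2)^{1/2}$ in (5.4). By convexity, $\nabla f:\overline{\mathbb T}\ge0$. By (5.5), the function $-\Delta\operatorname{div}\bar f$ is nonnegative, and it is $\gtrsim r^{-3}$ on $|x'|\le r$. By (5.1) and (5.2), applied to translates of $U$, we have $|\mathcal M_f|\lesssim A^2\lambda$. ∎

## 6. High-frequency waves in the low-frequency potential

**Proposition 6.** *There is a dyadic $K=A^{O(1)}$, $K\geq128$, with the following property. If $\int_Ie_{\lambda/K}\le1$, then for every $t_0\in I$,*
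$$S_\lambda(I)\lesssim A^2c_\lambda(t_0)+A^3K^{1/2}\alpha_\lambda(I)\sum_{\nu\ge\lambda/64}(\lambda/\nu)^{3/7}S_\nu(I).$$

*Proof.* Put $\kappa=\lambda/K$ and $U=u_{\le\kappa}$. For $\rho\le4\kappa$ define
$$w_\rho=1_I(t)\,\big(\rho^3\langle\rho\,\cdot\rangle^{-2d}\big)*U^2 .$$
On $I$ we have $V*U^2=\sum_{\rho\le4\kappa}W^U_\rho$ and $|W_\rho^U|\lesssim w_\rho$. By (2.4), $[w_\rho]_{q/2,\rho}\lesssim A^2\rho^2$. Hence multiplication by $w_\rho^{1/2}$ satisfies
$$\|w_\rho^{1/2}\|_{Y_\rho\to L^2_{t,x}}+\|w_\rho^{1/2}\|_{L^2_{t,x}\to Y_\rho^*}+\rho^{-1}\|w_\rho^{1/2}\|_{L^\infty}\lesssim A. \tag{6.1}$$
Apply Lemma 5 to the line $x+\mathbb R\omega$ with radii $2^j/\rho$, $j\ge2$, and sum in $j$. This gives
$$\sup_{x,\ |\omega|=1}\int w_\rho(t,x+t\omega)\,dt\lesssim A^2\kappa. \tag{6.2}$$

*Step 1: geometric optics.* We claim that on any time interval $I'$ of length $\lambda/\rho^2$,
$$\int_{I'}\int w_\rho|\mathsf E(t)g|^2\lesssim A^2\kappa\|g\|_2^2. \tag{6.3}$$
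Translate time so that $I'$ starts at $0$. Write $\mathsf E(0)g=\sum_cg_c$, using sharp Fourier projections onto cubes $c$ of side $\rho$. Since $w_\rho(t,x+y)\lesssim\langle\rho y\rangle^{2d}w_\rho(t,x)$, we have $w_\rho\sim w_\rho*\phi_\rho$. The latter weight couples only neighbouring cubes. It therefore suffices to prove (6.3) for a single $g_c$.

Let $\omega$ be the direction of the centre of $c$. On $c$ we have $b(\xi):=|\xi|-\omega\cdot\xi=O(\rho^2/\lambda)$. Moreover,
$$e^{\pm it|\nabla|}g_c(x)=\sum_{k\ge0}\frac{(\pm it)^k}{k!}\,\big(b(D)^kg_c\big)(x\pm t\omega).$$
By (6.2), the $k$-th term has norm at most $C^{k+1}(A^2\kappa)^{1/2}\|g_c\|_2/k!$ in $L^2(I'\times\mathbb R^d;w_\rho)$. Summing in $k$ proves (6.3).

*Step 2: smallness.* Let $T_{\rho\rho'}=w_\rho^{1/2}\mathcal Dw_{\rho'}^{1/2}$, acting on $L^2_{t,x}$. To bound its norm we may assume $\rho\ge\rho'$, by duality. Split $\mathcal D$ at $\tau=h\lambda/(\rho\rho')\ge\lambda/\rho^2$, as in Lemma 2.

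By (3.2) and (6.1), the far part has norm $O(A^2h^{-1/14})$. For the near part, argue as in (3.3), using (6.3) on $O(\tau\rho^2/\lambda)$ intervals. Its norm is
$$\lesssim\lambda^{-1}\cdot(A^2\kappa\,\tau\rho^2/\lambda)^{1/2}\cdot\tau^{1/2}\cdot A\rho'=A^2hK^{-1/2}.$$
The choice $h=K^{7/15}$ gives $\|T_{\rho\rho'}\|\lesssim A^2K^{-1/30}$. Lemma 2 and (6.1) also give $\|T_{\rho\rho'}\|\lesssim A^2\beta(\rho,\rho')^{1/16}$. Take the geometric mean and apply Schur's test:
$$\|(T_{\rho\rho'})\|_{\ell^2L^2_{t,x}\to\ell^2L^2_{t,x}}\lesssim A^2K^{-1/60}. \tag{6.4}$$

*Step 3: absorption.* We have $\Box u_\lambda=\tilde P_\lambda\big(G_\lambda-(V*U^2)u_\lambda\big)$, with $G_\lambda$ as in Lemma 3. Thus $u_\lambda$ and $\lambda^{-1}\partial_tu_\lambda$ are finite sums of terms of two types:

- $\mathsf E(t-t_0)g$, with $\lambda^{1/2}\|g\|_2\lesssim c_\lambda(t_0)$;
- $\mathcal D$ applied to $G_\lambda-(V*U^2)u_\lambda$, restricted to the part of $I$ on one side of $t_0$.

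Write $(V*U^2)u_\lambda=\sum_\rho w_\rho^{1/2}g_\rho$ with $|g_\rho|\lesssim w_\rho^{1/2}|u_\lambda|$. Put $\Theta^2=\sum_{\rho\le4\kappa}\|w_\rho^{1/2}u_\lambda\|_{L^2_{t,x}}^2$. This is finite by the $L^\infty$ bound in (6.1). Lemma 2, (6.1) and (6.4) give
$$\Theta\lesssim A\big(c_\lambda(t_0)+\|G_\lambda\|_{Y^*}\big)+A^2K^{-1/60}\Theta,\qquad S_\lambda\lesssim c_\lambda(t_0)+\|G_\lambda\|_{Y^*}+A\Theta.$$
Choose $K=A^{O(1)}$ large enough to absorb the last term of the first inequality. Lemma 3 then finishes the proof. ∎

## 7. Counting concentrations

Let $n_\rho(\varepsilon,I)$ be the number of intervals $[k/\rho,(k+1)/\rho)$, $k\in\mathbb Z$, that contain a time $t\in I$ with $a_\rho(t)>\varepsilon$. The following bound does not depend on the length of $I$ or on where the concentrations occur.

**Proposition 7.** *There is an integer $C_0=C_0(d)$ with the following property. If $0<\varepsilon\le1$, $\lambda/\rho\ge(A/\varepsilon)^{C_0}$ and $\int_Ie_\lambda\le\lambda/\rho$, then*
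$$n_\rho(\varepsilon,I)\le(\lambda/\rho)^{100}.$$

The Morawetz weight comes from the next lemma.

**Lemma 8.** *Let $z_1,\dots,z_n\in\mathbb R^2$, not necessarily distinct. There is a convex $1$-Lipschitz function $\Phi$ on $\mathbb R^2$ such that the measure $\Delta\Phi$ satisfies*
$$\Delta\Phi(\{|z-z_j|\le r\})\gtrsim rn^{-1/2}\qquad\text{for all }j\text{ and all }r>0.$$

*Proof.* By Brenier's theorem [14], there is a convex function $\psi$ on the unit disc whose gradient pushes normalized Lebesgue measure forward to $\frac1n\sum_j\delta_{z_j}$. Put $\Phi(z)=\sup_{|\xi|<1}(z\cdot\xi-\psi(\xi))$.

The subdifferential $\partial\Phi(z_j)$ contains the set $\{\nabla\psi=z_j\}$, which has area at least $\pi/n$. So it contains points $\xi,\xi'$ with $|\xi-\xi'|\ge n^{-1/2}$. By convexity, $\partial_r\Phi(z_j+r\omega)\ge\max(\xi\cdot\omega,\xi'\cdot\omega)$. The integral of the right side over the unit circle is $2|\xi-\xi'|$. The divergence theorem gives the claim for almost every $r$, and hence for every $r$. ∎

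*Proof of Proposition 7.* Rescale so that $\rho=1$. Put
$$U=u_{\le\lambda},\qquad M=\lambda^2,\qquad n=M^{10},\qquad R_0=M^{30}.$$
By taking $C_0$ large, we may assume that $\lambda$ exceeds any fixed constant times any fixed power of $A/\varepsilon$. Then (5.1), (5.2) and the hypothesis give, for all times and all $x_0$,
$$\int\big(\overline{U_t^2}+\operatorname{tr}\overline{\mathbb T}\big)dx\le M,\qquad \int\frac{\overline{U^2}}{|x-x_0|}dx\le M,\qquad \lambda\int_Ie_\lambda\le M. \tag{7.1}$$
We will repeatedly use
$$|v\cdot\overline{U_t\nabla U}|^2\le\overline{U_t^2}\;(v\cdot\overline{\mathbb T}v),\qquad |v\cdot\overline{\mathbb T}v'|^2\le(v\cdot\overline{\mathbb T}v)\,|v'|^2\operatorname{tr}\overline{\mathbb T}. \tag{7.2}$$

Suppose that $n_1(\varepsilon,I)>M^{50}$. Choose $\gtrsim M^{20}$ times $t_j$ with $a_1(t_j)>\varepsilon$, at distance at least $5R_0$ from each other and from $\partial I$. Let $I_j=[t_j-2R_0,t_j+2R_0]$. After discarding at most $M^3$ indices, we have $\lambda\int_{I_j}e_\lambda\le M^{-2}$.

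By (2.5), there is a unit cube $Q_j$, with centre $x_j$, such that
$$\|u(t_j)\|_{L^2(Q_j)}\ge c\,\varepsilon^{21}A^{-20}\ge3\lambda^{-1/4}.$$
Also $\|u-U\|_2\le\lambda^{-1/4}$ and $\|U_t\|_2\le\lambda^{3/4}$. So $\|U(t)\|_{L^2(Q_j)}\ge\lambda^{-1/4}$ for $|t-t_j|\le\lambda^{-1}$, and therefore
$$\int_{|t-t_j|\le1}\int_{Q_j}U^2\ge M^{-1}. \tag{7.3}$$
Let $\Omega_j$ be the spacetime ball of radius $2R_0$ about $(t_j,x_j)$. These balls are disjoint. Define the positive semidefinite matrices $\mathcal T_j=\iint_{\Omega_j}\overline{\mathbb T}$.

**Step 1: the second largest eigenvalue of $\mathcal T_j$ is $\gtrsim R_0M^{-3}$.**

Let $\ell$ be the line through $x_j$ in the direction of a top eigenvector of $\mathcal T_j$. Let $\Pi$ be the orthogonal projection onto the directions perpendicular to $\ell$. It suffices to prove
$$s:=R_0^{-1}\operatorname{tr}(\Pi\mathcal T_j)\gtrsim M^{-3}.$$
Note that $s\lesssim M$ by (7.1).

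Let $0\le\chi\le1$ be a standard cutoff to the spacetime ball of radius $R_0$ about $(t_j,x_j)$, equal to $1$ on the ball of half that radius. Apply the second inequality in (5.2) to translates of $U$ multiplied by a cutoff to $\Omega_j$, and average over the translations. With (7.1), this gives
$$s':=R_0^{-1}\iint_{\operatorname{supp}\chi}\frac{\overline{U^2}}{\langle x'\rangle^2}\lesssim s+R_0^{-3}\iint_{\Omega_j}\overline{U^2}\lesssim s+\frac M{R_0}.$$

Now use (5.4) on $I_j$ with $f=\chi\nabla\langle x'\rangle$. The boundary terms vanish, and $\chi\nabla^2\langle x'\rangle:\overline{\mathbb T}\ge0$. By (5.5) and (7.3),
$$-\iint\chi\,(\Delta^2\langle x'\rangle)\,\overline{U^2}\gtrsim M^{-1}.$$
In all other terms a derivative falls on $\chi$. They are bounded as follows.

- The terms containing $\overline{\mathbb T}$ or $\overline{U_t\nabla U}$ are $O((Ms)^{1/2})$. This follows from (7.1) and from (7.2) with $v=\nabla\langle x'\rangle$, which lies in the range of $\Pi$.
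- We have $|\Delta\operatorname{div}f-\chi\Delta^2\langle x'\rangle|\lesssim R_0^{-1}\langle x'\rangle^{-2}$, which contributes $O(s')$.
- We have $|\operatorname{div}f_t|\lesssim R_0^{-1}\langle x'\rangle^{-1}$, which contributes $O((Ms')^{1/2})$.

Since $s'\lesssim M$, we conclude that
$$M^{-1}\lesssim M^{1/2}(s+M/R_0)^{1/2}+M^{-2}.$$
Because $R_0=M^{30}$ and $M$ is large, this forces $s\gtrsim M^{-3}$.

**Step 2: a common plane.**

Let $\sigma_1\ge\sigma_2$ be the two largest eigenvalues of $\mathcal T_j$. The principal $2\times2$ minors of $\mathcal T_j$ sum to at least $\sigma_1\sigma_2$. Every principal block has norm at most $\sigma_1$. Hence some principal $2\times2$ block has both eigenvalues $\gtrsim\sigma_2$.

By the pigeonhole principle, we can keep exactly $n$ indices for which this block is the same. Let $\pi$ be the projection onto the corresponding coordinate plane, which we identify with $\mathbb R^2$. Then
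$$v\cdot\mathcal T_jv\gtrsim R_0M^{-3}|v|^2\qquad(v\in\mathbb R^2,\ 1\le j\le n). \tag{7.4}$$

**Step 3: the multiplier.**

Let $\Phi$ be given by Lemma 8 for the points $z_j=\pi x_j$. Let $\gamma$ be the standard Gaussian density on $\mathbb R^2$, and set
$$g(z,R)=\int\nabla\Phi(z-Ry)\gamma(y)\,dy,\qquad H=\nabla_zg\ge0,\qquad b=\partial_Rg.$$
Then $|g|\le1$ and $|\partial_{z,R}^kg|\lesssim_k R^{-k}$. Apply Cauchy–Schwarz for the positive matrix measure $\nabla^2\Phi$, and then integrate by parts once:
$$(b\cdot v)^2\le(v\cdot Hv)\int y\cdot\nabla^2\Phi(z-Ry)y\;\gamma(y)\,dy\lesssim R^{-1}\,v\cdot Hv. \tag{7.5}$$

We let the smoothing radius grow away from the concentration points. Choose a smooth function $\tau(t,x)$ with
$$\tau\sim R_0^{4/3}+\min_j\big(|t-t_j|+|x-x_j|\big),\qquad |\partial_{t,x}^k\tau|\lesssim_k\tau^{1-k}.$$
For example, take the regularized distance [15, Ch. VI, §2] to the set $\{(t_j,x_j,R_0^{4/3})\}_j\subset\mathbb R^{d+2}$, and restrict it to $\mathbb R^{d+1}\times\{0\}$. The constants do not depend on the set. Define
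$$R=\tau^{3/4},\qquad f(t,x)=g(\pi x,R(t,x))\in\mathbb R^2\subset\mathbb R^d .$$
Then $R\sim R_0$ on each $\Omega_j$. Also $|\partial R|\lesssim\tau^{-1/4}$, $|\partial^2R|\lesssim\tau^{-5/4}$ and $|\partial^kf|\lesssim_k R^{-k}$. In particular $f$ is admissible. Since $f_t=bR_t$, we have
$$|\operatorname{div}f|^2\lesssim\tau^{-3/2},\qquad |\Delta\operatorname{div}f|\lesssim\tau^{-9/4},\qquad |\operatorname{div}f_t|\lesssim\tau^{-7/4}. \tag{7.6}$$

Below, $H$ and $b$ are evaluated at $(\pi x,R(t,x))$. By the chain rule, $\nabla f:\overline{\mathbb T}=H:\overline{\mathbb T}+b\cdot\overline{\mathbb T}\nabla R$. By (7.5), $b\cdot\overline{\mathbb T}b\lesssim R^{-1}H:\overline{\mathbb T}$. Using (7.2) and $|\partial R|^2/R\lesssim\tau^{-5/4}$, we obtain
$$|b\cdot\overline{\mathbb T}\nabla R|+|f_t\cdot\overline{U_t\nabla U}|\le\tfrac12H:\overline{\mathbb T}+C\tau^{-5/4}\big(\overline{U_t^2}+\operatorname{tr}\overline{\mathbb T}\big).$$
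By (7.6), the two remaining terms on the left of (5.4) are $O\big(\tau^{-9/4}\overline{U^2}+\tau^{-5/4}\overline{U_t^2}\big)$.

Put $\zeta(t)=\sum_j(R_0^{4/3}+|t-t_j|)^{-5/4}$. Then
$$\tau^{-5/4}\lesssim\zeta(t),\qquad \tau^{-9/4}\lesssim\sum_j\frac{(R_0^{4/3}+|t-t_j|)^{-5/4}}{|x-x_j|},\qquad \int\zeta\,dt\lesssim nR_0^{-1/3}=1 .$$
By (7.1), all the terms weighted by powers of $\tau$ therefore have total integral $O(M)$.

For the boundary terms, note that $\tau^{-3/2}\lesssim R_0^{-2/3}\sum_j|x-x_j|^{-1}$. Hence $|\mathcal M_f|\lesssim M$, by (7.1) and (7.6). Thus (5.4) yields
$$\int_I\int H:\overline{\mathbb T}\lesssim M. \tag{7.7}$$

**Step 4: contradiction.**

Let $H_j$ be the mass that the matrix measure $\nabla^2\Phi$ assigns to the disc $|z-z_j|\le R_0$. On $\Omega_j$ we have $R\sim R_0$ and $|\pi x-z_j|\le2R_0$. So $H\ge cR_0^{-2}H_j$ there, as matrices. By Lemma 8, $\operatorname{tr}H_j\gtrsim R_0n^{-1/2}$. With (7.4), this gives
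$$\int_I\int H:\overline{\mathbb T}\gtrsim\sum_{j=1}^nR_0^{-2}\,H_j:\mathcal T_j\gtrsim n^{1/2}M^{-3}=M^2 .$$
Since $M$ is large, this contradicts (7.7). ∎

## 8. Proof of Theorem 1

Let $K$ be as in Proposition 6, and put $K_1=2^{10}K$. Fix
$$\delta=A^{-C_1},\qquad \eta=\delta^{1/4},\qquad L\in2^{\mathbb N},\quad L\sim K(A/\delta)^4 .$$
Here $C_1=C_1(d)$ is large enough for Lemma 9 below, and large enough that $A^6K_1^{200}\eta$ is smaller than a small dimensional constant. No implicit constant below depends on $\delta$.

Write $n_\rho(I)=n_\rho(\delta,I)$. Let $N(I)$ be the largest $\rho$ with $\sup_Ia_\rho>\delta$, and put $N(I)=0$ if there is none. Call $I$ *short* if $|I|\,N(I)\le1$.

**Lemma 9.** *If $I$ is short, then $\|u\|_{X(I)}\lesssim A$ and $\sum_\nu S_\nu(I)^2\lesssim A^6$.*

*Proof.* Choose $\theta=\theta(d)<1$ so close to $1$ that (2.2) applies to the pair $(4\theta,r_*\theta)$, with $s=\frac{d-1}2(\frac1\theta-1)$. The refined Sobolev inequality [16] states that
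$$\|g\|_{L^{r_*}}\lesssim\||\nabla|^sg\|_{L^{r_*\theta}}^\theta\Big(\sup_\nu\nu^{-(d-1)/2}\|P_\nu g\|_\infty\Big)^{1-\theta}.$$
By Bernstein's inequality, $\nu^{-(d-1)/2}\|u_\nu\|_\infty\lesssim a_\nu$. Apply the refined inequality to $u_{>N(I)}$, and apply (2.1) to $u_{\le N(I)}$, which is zero if $N(I)=0$. For $I'\subset I$ this gives
$$\|u\|_{X(I')}\lesssim\delta^{1-\theta}\big(A+\|u\|_{X(I')}^3\big)^\theta+A\,(N(I)|I'|)^{1/4}.$$
If $C_1$ is large, a continuity argument gives $\|u\|_{X(I')}\le1$ whenever $N(I)|I'|\le cA^{-4}$. Sum the fourth powers over $O(A^4)$ such intervals, and then use (3.4). ∎

**Lemma 10.** *For any $\mu$, the interval $J$ can be cut into at most $1+2\sum_{\rho>\mu}n_\rho(J)$ intervals $I$, each of which is short or satisfies $N(I)\le\mu$.*

*Proof.* Cut at the endpoints of all grid intervals counted by $n_\rho(J)$, for all $\rho>\mu$. Suppose a resulting piece $I$ has $N(I)=\rho>\mu$. By continuity, $a_\rho>\delta$ at an interior point of $I$. The grid interval of length $1/\rho$ containing that point was counted, so its endpoints are not interior to $I$. Hence $|I|\le1/\rho$. ∎

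**Lemma 11.** *Suppose that $N(I)\le\lambda/L$.*

*(i) If $\Sigma(\lambda/K_1,I)\le1/\eta$, then for all $\nu\ge\lambda$ and all $t_0\in I$,*
$$S_\nu(I)\le CA^2c_\nu(t_0)+\eta\sum_{\nu'\ge\nu/64}(\nu/\nu')^{3/7}S_{\nu'}(I). \tag{8.1}$$

*(ii) In all cases, $\Sigma(\lambda,I)\lesssim A^6\big(1+\eta\,\Sigma(\lambda/K_1,I)\big)$.*

*Proof.* By the choice of $L$, we have $\alpha_\nu(I)\lesssim\delta$ for all $\nu\ge\lambda/K$. In case (i), (4.4) gives, for $\nu\ge\lambda$,
$$\int_Ie_{\nu/K}\le CA^{3/2}\delta^{1/2}\eta^{-1}\le1.$$
So Proposition 6 applies and gives (8.1).

Square-summing (8.1) with Schur's test shows that $\Sigma(\lambda,I)\lesssim A^6$ in case (i). For (ii), cut $I$ into at most $1+\eta\,\Sigma(\lambda/K_1,I)$ intervals to which (i) applies, and add the bounds. ∎

The next proposition says that there are few concentrations near the top frequency, and that the top frequency is visible in $\vec u(t)$ at every time.

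**Proposition 12.** *There is a dyadic $B=A^{O(1)}$, $B\ge2$, such that whenever $N(J)=\mu>0$:*

*(a) $\sum_\rho(\rho/\mu)^{200}n_\rho(J)\le B$;*

*(b) for every $t_0\in J$ there is $\nu\in[\mu/B,B\mu]$ with $c_\nu(t_0)>1/B$.*

*Proof.* Rescale so that $\mu=1$. Both statements remain true when $B$ is increased.

**(a)** Let $Z=\sum_{\rho\le1}\rho^{200}n_\rho(J)$. Then $1\le Z<\infty$.

Given $\lambda$, apply Lemma 10 with threshold $\lambda/L$. It produces at most $1+2Z(L/\lambda)^{200}$ pieces. Use Lemma 9 on the short pieces and Lemma 11(ii) on the others. By the choice of $\eta$,
$$\Sigma(\lambda,J)\le CA^6\big(1+Z(L/\lambda)^{200}\big)+\tfrac12K_1^{-200}\,\Sigma(\lambda/K_1,J).$$
By (3.4), $\Sigma(\lambda,J)$ is bounded as a function of $\lambda$. Iterating therefore gives
$$\Sigma(\lambda,J)\lesssim A^6\big(1+Z(L/\lambda)^{200}\big)\qquad\text{for all }\lambda. \tag{8.2}$$

Choose $\lambda\sim A^{C}Z^{1/200}$ with $C=C(d)$ large. Then $\lambda\geq(A/\delta)^{C_0}$, and (4.4) and (8.2) give $\int_Je_\lambda\lesssim A^8$, so that $\int_Je_\lambda\le\lambda$. Proposition 7 now gives $n_\rho(J)\le(\lambda/\rho)^{100}$ for every $\rho\le1$. Hence
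$$Z\lesssim\lambda^{100}\le A^{O(1)}Z^{1/2},$$
and so $Z\le A^{O(1)}$.

**(b)** By (a), (8.2) and (4.4), there is a dyadic $\lambda_1=A^{O(1)}$, with $\lambda_1\ge L$, such that
$$\Sigma(\lambda_1/K_1,J)\lesssim A^6,\qquad \int_Je_\lambda\lesssim A^8\quad(\lambda\ge\lambda_1). \tag{8.3}$$
In particular $\Sigma(\lambda_1/K_1,J)\le1/\eta$. So (8.1) holds on the whole of $J$ for $\nu\ge\lambda_1$.

Let $\Lambda=A^{O(1)}$ be a large dyadic number with $\Lambda\ge2^{10}\lambda_1$. Put $\Lambda'=\Lambda^{C_2}$ and $B=(\Lambda')^5$, where $C_2=C_2(d)\ge29$ is an integer chosen below. Suppose, for a contradiction, that $c_\nu(t_0)\le1/B$ for all $\nu\in[1/B,B]$.

*Decay of $S_\nu$.* Fix $\nu_0\in[\lambda_1,\Lambda']$ and let $\omega(\nu)=\min\big(\nu/\nu_0,(\nu_0/\nu)^{1/4}\big)$. For $\nu\ge1$ we have
$$\omega(\nu)c_\nu(t_0)\le B^{-1}+A(\nu_0/B)^{1/4}\lesssim A/\nu_0.$$
Let $\Xi=\sup_{\nu\ge\lambda_1/64}\omega(\nu)S_\nu(J)$, which is finite. Use (8.3) for $\nu<\lambda_1$ and (8.1) for $\nu\ge\lambda_1$. Since $1/4<3/7$, we obtain $\Xi\lesssim A^3\lambda_1/\nu_0+\eta\,\Xi$. Therefore
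$$S_\nu(J)\lesssim A^3\lambda_1/\nu\qquad(\lambda_1\le\nu\le\Lambda'). \tag{8.4}$$

*The energy error.* We claim that
$$\Lambda\int_Je_\Lambda\lesssim A^8\lambda_1^2/\Lambda. \tag{8.5}$$
The terms of (4.3) with $\nu\le\Lambda'$ satisfy this bound by (8.4). By (8.3), the terms with $\nu>\Lambda'$ in the first sum contribute
$$\lesssim\Lambda A^8(\Lambda/\Lambda')^{1/14}\le A^8/\Lambda.$$

It remains to treat the terms with $\nu>\Lambda'$ in the second sum. The pairs $(\rho,t)$ with $(\rho/\Lambda)^{1/2}a_\rho(t)\le\Lambda^{-2}$ contribute $O(A^7/\Lambda)$, again by (8.3).

For all other pairs, $\Lambda^{-6}\le\rho\le\Lambda$ and $a_\rho(t)>\Lambda^{-2}$. Apply Proposition 7 with $\varepsilon=\Lambda^{-2}$ and $\lambda=\Lambda^{3C_0+1}$; its hypotheses hold by (8.3). For each such $\rho$, the set of these times then has measure at most $\Lambda^{C(d)}$. On the other hand, at every time
$$\sum_{\nu>\Lambda'}\rho^2\|u_\nu\|_{p,\rho}^2\le\Lambda^2\sum_{\nu>\Lambda'}\|u_\nu\|_2^2\lesssim A^2\Lambda^2/\Lambda'.$$
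So these pairs contribute $O(1/\Lambda)$ if $C_2$ is large. This proves (8.5).

*Conclusion.* Let $U=u_{\le\Lambda}$ and
$$\mathcal E(t)=\tfrac12\|U_t\|_2^2+\tfrac12\|\nabla U\|_2^2+\tfrac14\int(V*U^2)U^2 .$$
By (2.1) and our assumption on $c_\nu(t_0)$,
$$\mathcal E(t_0)\lesssim A^2\sum_{\nu\le2\Lambda}\nu\,c_\nu(t_0)^2\lesssim A^2\Big(\frac{A^2}B+\frac\Lambda{B^2}\Big)\lesssim\frac{A^4}\Lambda.$$
We have $\mathcal E'=\langle\Box U+F(U),U_t\rangle$. Lemma 4 and (8.5) therefore give $\mathcal E(t)\lesssim A^8\lambda_1^2/\Lambda$ on all of $J$.

By Sobolev embedding, $\|U\|_{\infty,1}\lesssim\|\nabla U\|_2$. So (2.5) gives, for all $t\in J$,
$$a_1(t)\le\|u-U\|_2+\|U\|_{q,1}\lesssim A\Lambda^{-1/2}+A\,(A^8\lambda_1^2/\Lambda)^{1/42}.$$
For a sufficiently large $\Lambda=A^{O(1)}$, this gives $a_1<\delta$ on $J$. That contradicts $N(J)=1$. ∎

**Proof of (2.3).** If $J$ is not short, apply Lemma 10 with threshold $B^{-3}N(J)$. By Proposition 12(a), this cuts $J$ into at most $B^{603}$ pieces $I$. Each piece is short or satisfies $N(I)\le B^{-3}N(J)$. Repeat the procedure on every piece that is not short.

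Consider a nested chain $J_1\supset\dots\supset J_m$ of non-short intervals from successive generations, and take $t_0\in J_m$. The ranges $[N(J_i)/B,\,BN(J_i)]$ are pairwise disjoint. By Proposition 12(b), each contains a frequency $\nu$ with $c_\nu(t_0)>1/B$. Since $\sum_\nu c_\nu(t_0)^2\lesssim A^2$, it follows that $m\lesssim A^2B^2$.

The procedure therefore ends with a partition of $J$ into at most
$$B^{CA^2B^2}\le\exp(A^{O(1)})$$
short intervals. On each of them $\|u\|_X\lesssim A$, by Lemma 9. This proves (2.3), and hence Theorem 1. ∎
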